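\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}^{\infty}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Admissible numerators and boundary zeros of stable polynomials in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider polynomials that do not vanish on the unit ball of $\C^d$, and the
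bounded quotients that have them as denominators. In every dimension we
parametrize all simple boundary zeros and determine their admissible
numerators. In two variables we find generators for the ideal of admissible
numerators of an arbitrary stable polynomial, and we show that every local
model is attained, to any finite order, by a polynomial that is stable on the
whole ball. We also prove that an irreducible stable polynomial in two
variables has infinitely many boundary zeros exactly when its zero set is
self-polar, and we classify the rational curves of this kind by their cusps.
These results address four problems of Knese, Pascoe, and Sola.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial is \emph{stable} on a domain if it has no zeros there. This paper
concerns the unit ball $\B_d\subset\C^d$, $d\ge2$, and stable polynomials $p$
that vanish somewhere on the sphere. Whether a quotient $q/p$ is bounded then
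depends on how closely the zeros of $q$ follow those of $p$. Deciding this is
the \emph{admissible numerator problem}.

The problem is local. Put $n=d-1$ and use coordinates $(z,w)\in\C^n\times\C$.
A projective transformation carries any given point of the sphere to the origin
and the ball to the Siegel half-space
\[
U_d=\{\rho<0\},\qquad \rho(z,w)=|z|^2-\Im w .
\]
We call a germ $p\in\C\{z,w\}$ \emph{locally stable} if $p(0)=0$ and $p$ has
no zeros in $U_d$ near $0$. Its zero set is $Z_p$, and its admissible
numerators form the ideal
\[
\I_p=\{q\in\C\{z,w\}: q/p \text{ is bounded in } U_d \text{ near } 0\}.
\]
Estimates written with $\lesssim$ or $\asymp$ are understood near the origin.

\begin{example}
Let $d=2$, $z=x+iy$, and $p=w-iz^2+iz^4$. In $U_2$ we have
$|p|\ge\Im p\ge 2y^2+\Re z^4\gtrsim|z|^4$, so $z^4/p$ is bounded. Along the
curve $(x,ix^2+ix^4)$ in $U_2$ we have $p=2ix^4$, so $z^3/p$ is unbounded.
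Thus even at a simple zero the ideal can depend on terms of high order.
$\diamondsuit$
\end{example}

For the bidisk the problem was solved by Bickel, Knese, Pascoe, and Sola
\cite{BKPS} together with Koll\'ar \cite{Kollar}. Smooth isolated boundary
zeros on polydisks are treated in \cite{BKPS2}. The theory for the ball was
begun by Knese, Pascoe, and Sola \cite{KPS}. They showed that at a simple zero
a normalized Hessian of $p$ is a contraction, and that $\I_p$ is generated by
$w$ and the products $z_jz_k$ when this contraction is strict
\cite[Theorem 1.2]{KPS}. For $d=2$ they parametrized all locally stable
branches \cite[Proposition 1.3, Theorem 1.5]{KPS} and computed $\I_p$ when $p$
has a single branch \cite[Theorem 1.6]{KPS}. They left four problems open:
\begin{itemize}
\item describe simple zeros for $d>2$ when the contraction is not strict;
\item find $\I_p$ for $d=2$ when there are several branches;
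\item characterize the irreducible stable polynomials in two variables with
infinitely many boundary zeros \cite[Question 1.4]{KPS};
\item construct globally stable polynomials with given local behavior.
\end{itemize}
Later work of Vavitsas, Wu, and Zarvalis \cite{VWZ} and of Vavitsas \cite{V}
describes the set of boundary zeros. For instance, it lies in a totally real
manifold near a simple zero, and for $d=2$ it is locally a point or a finite
union of smooth arcs. We take up the four problems in turn.

Write $a\cdot b=\sum a_jb_j$. To a germ $\Lambda\in\C\{s_1,\dots,s_n\}$ with
$\Lambda=O(|s|^2)$ we associate the map $\gamma_\Lambda(s)=(z,w)$ given by
\begin{equation}\label{gamma}
z=s+\nabla\Lambda(s),\qquad
w=i\bigl(4s\cdot z-z\cdot z-2s\cdot s-4\Lambda(s)\bigr).
\end{equation}

\begin{restatable}{theorem}{simplethm}\label{thm:simple}
Let $p\in\C\{z,w\}$ with $p(0)=0$ and $\nabla p(0)\ne0$. Then $p$ is locally
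stable if and only if, after a unitary change of the variable $z$, the set
$Z_p$ is parametrized near $0$ by some $\gamma_\Lambda$ for which
\[
\lambda(s):=\Re\Lambda(s)\ge0\qquad\text{for } s\in\R^n \text{ near } 0.
\]
Every $\Lambda$ with this property occurs. Moreover, near $0$:
\begin{enumerate}
\item the zeros of $p$ on $\partial U_d$ are the points $\gamma_\Lambda(s)$
with $s\in\R^n$ and $\lambda(s)=0$;
\item $q\in\I_p$ if and only if $|q(\gamma_\Lambda(s))|\lesssim\lambda(s)$ for
$s\in\R^n$.
\end{enumerate}
\end{restatable}

Strict contractivity is the case $\lambda\asymp|s|^2$. For $d=2$ the
alternatives $\lambda\asymp s^{2K+2}$ with $K\ge1$ and $\lambda\equiv0$ are
the smooth branches of isolated type and curve type in
\cite[Theorem 1.5]{KPS}. So Theorem~\ref{thm:simple} extends the smooth case
of that theorem to every dimension. The condition in (2) has the same form as
the one found for polydisks in \cite{BKPS2}. The substitution \eqref{gamma} is
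the Legendre transform that underlies the Bargmann transform, and the
equivalence of the two positivity conditions is in the spirit of the positive
Lagrangian manifolds of Melin and Sj\"ostrand \cite{MS}.

In two variables no smoothness is needed. By \cite{KPS}, or by
Lemma~\ref{lem:branch} below, an irreducible locally stable germ $f$ is of one
of two kinds. It may be of \emph{curve type}, meaning that $Z_f$ is smooth and
meets $\partial U_2$ in an analytic arc. Otherwise $0$ is an isolated boundary
zero, and the lemma provides \emph{data} $(a,N,M)$, consisting of a polynomial
$a$, an even integer $N\ge2$, and the multiplicity $M$, for which
\[
|f|\asymp\bigl(|w-a(z)|+|z|^N\bigr)^M\quad\text{in } U_2 .
\]

\begin{restatable}{theorem}{productthm}\label{thm:product}
Let $d=2$ and let $p$ be locally stable. Write $p=p_c\,f_1\cdots f_r$, where
$p_c$ is a unit times a product of factors of curve type, and the $f_j$ are
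irreducible germs, not necessarily distinct, with data $(a_j,N_j,M_j)$. Then
\[
\I_p=p_c\prod_{j=1}^r\bigl(w-a_j(z),\,z^{N_j}\bigr)^{M_j}.
\]
In particular $\I_{p_1p_2}=\I_{p_1}\I_{p_2}$ for all locally stable $p_1,p_2$.
\end{restatable}

The product rule is false for $d=3$, even up to integral closure
(Example~\ref{ex:fail}). What does hold for every $d$ and every $p$ is a test
on the zero set.

\begin{restatable}{theorem}{criterionthm}\label{thm:criterion}
Let $p$ be locally stable and let $m$ be the order of $p(0,w)$ at $w=0$. For
$f\in\C\{z,w\}$ define a function on $Z_p$ by
$[f]=\sum_{k=0}^m\rho^k|\partial_w^kf|$. Then $q\in\I_p$ if and only if
$[q]\lesssim[p]$ on $Z_p$.
\end{restatable}

We turn to global questions. The ball $\B_2\subset\PP^2$ is the set of
negative lines for the form
\[
\langle Z,W\rangle=-Z_0\overline{W_0}+Z_1\overline{W_1}+Z_2\overline{W_2}.
\]
The \emph{pole} of a projective line is its orthogonal complement, a point of
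$\PP^2$. For an irreducible curve $C$ of degree at least two, let $C^\#$ be
the set of poles of the tangent lines to the branches of $C$. It is an
irreducible curve, conjugate to the dual curve. Stable polynomials of degree
one have at most one boundary zero, so the next theorem answers
\cite[Question 1.4]{KPS}.

\begin{restatable}{theorem}{polarthm}\label{thm:polar}
Let $p\in\C[z_1,z_2]$ be irreducible, of degree at least two, and stable on
$\B_2$. Let $C\subset\PP^2$ be its projective zero set. The following are
equivalent:
\begin{enumerate}
\item[(a)] $p$ has infinitely many zeros on $\partial\B_2$;
\item[(b)] $C^\#=C$;
\item[(c)] every tangent line of $C$ meets $\overline{\B_2}$.
\end{enumerate}
When they hold, every branch of $C$ at a point of $\partial\B_2$ is of curve
type. In particular $p$ has no isolated boundary zeros.
\end{restatable}

These curves behave much like finite Blaschke products. Let $X$ be a compact
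connected Riemann surface with an antiholomorphic involution $\sigma$ whose
fixed set $X_\R$ is nonempty. Call a holomorphic map $\nu\colon X\to\PP^2$
\emph{tangential} if it immerses $X_\R$ in $\partial\B_2$ and sends all other
points outside $\overline{\B_2}$. Its \emph{ramification divisor} is the
divisor of zeros of $d\nu$, which records the cusps.

\begin{restatable}{theorem}{heinsthm}\label{thm:heins}
The curves satisfying the conditions of Theorem~\ref{thm:polar} are exactly
the images of tangential maps, and their normalizations are tangential maps.
\begin{enumerate}
\item Two tangential maps on $(X,\sigma)$ with the same ramification divisor
differ by an automorphism of $\B_2$.
\item Let $X=\PP^1$ and $\sigma(t)=1/\bar t$. The ramification divisors of
tangential maps of degree $k\ge2$ are exactly the effective divisors $D$ of
degree $k-2$ that avoid the unit circle $\T$. If $D$ and $\sigma(D)$ are
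disjoint, the map is birational onto its image.
\end{enumerate}
\end{restatable}

This is an analogue of Heins' theorem that a finite Blaschke product is
determined by its critical points, which can be prescribed freely
\cite{Heins,KR}. Our proof uses an open Toda system. Existence and uniqueness
for such systems on noncompact surfaces are studied in \cite{LM,DL}. We do not
use those results, since we need solutions that are algebraic. For curves that
are self-dual under a bilinear polarity, see \cite{Fed}.

Finally, the local models do occur globally.

\begin{restatable}{theorem}{realthm}\label{thm:realize}
Let $f$ be locally stable and let $N\in\mathbb N$. In each case below there
are a polynomial $P$ with no zeros in $U_d$ and a unit $u$ such that
$P=uf+O(|(z,w)|^N)$.
\begin{enumerate}
\item The origin is an isolated boundary zero of $f$. Here $P$ can be chosen
to have no other zero on $\partial U_d$ and to satisfy $\I_P=\I_f$.
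\item $d=2$ and $f$ is of curve type. Here $P$ can be chosen irreducible, with
its germ at $0$ of curve type.
\item $d=2$ and $f$ is arbitrary, or $d$ is arbitrary and $\nabla f(0)\ne0$.
\end{enumerate}
\end{restatable}

Two limitations should be stated. At a singular zero with $d\ge3$ we have the
test of Theorem~\ref{thm:criterion}, but no list of generators and, unless the
boundary zero is isolated, no realization theorem. In positive genus we prove
the characterization and the uniqueness above, but we do not decide which
divisors occur.

\tableofcontents

\section{Simple zeros in any dimension}

\subsection{A test on the zero set}
We start with the general test, since its case $m=1$ is needed for simple
zeros. The order $m$ is finite because $(0,it)\in U_d$ for $t>0$.

\criterionthm*

\begin{proof}
By Leibniz's rule $[fg]\lesssim[f][g]$. Hence neither condition changes if we
multiply $p$ by a unit or add a multiple of $p$ to $q$. We may therefore
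assume that $p$ is a Weierstrass polynomial of degree $m$ in $w$, and that $q$
is a polynomial in $w$ of degree less than $m$.

Let $(z,\phi)\in Z_p$ and suppose that $\rho=\rho(z,\phi)>0$. All norms on
polynomials of degree at most $m$ are equivalent. So for $f=p$ and $f=q$ the
number $[f](z,\phi)$ is comparable, with constants depending only on $m$, to
the maximum of $|f(z,\cdot)|$ on any one of the circles
\[
|w-\phi-3i\rho|=\rho,\qquad\qquad |w-\phi|=r\quad(\rho/4\le r\le\rho/2).
\]
Suppose that $q/p$ is bounded. The first circle lies in $U_d$, so
$[q]\lesssim[p]$ at points where $\rho>0$. A point of $Z_p$ with $\rho=0$ is a
limit of points of $U_d$, so $[q]=|q|=0$ there.

Conversely, suppose that $[q]\lesssim[p]$. Away from a nowhere dense set, the
roots of $p(z,\cdot)$ are locally holomorphic functions $\phi(z)$. The
function $|z|^2-\Im\phi(z)$ has positive Laplacian, so it does not vanish on
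an open set. By continuity it is thus enough to bound $q/p$ uniformly over
those $z$ for which every root has $\rho>0$.

Fix such a $z$. For each root $\phi$ choose $r\in[\rho/4,\rho/2]$ so that the
circle $|w-\phi|=r$ has distance at least $\rho/(10m)$ from all roots. This is
possible because the excluded radii have measure at most $\rho/5$. On this
circle each linear factor of $p$ varies in modulus by a factor of at most
$1+10m$. Hence $|p|\asymp[p](z,\phi)$ on the whole circle, and
$|q/p|\lesssim1$ there. Outside the union of the corresponding discs, $q/p$ is
holomorphic in $w$ and vanishes at infinity, so the maximum principle gives
the same bound. The discs do not meet $U_d$, which finishes the proof.
\end{proof}

\subsection{The generating function}
We use two elementary facts. First, a complex symmetric matrix $B$ with
$\Re B>0$ is invertible, and
\begin{equation}\label{inverse}
\Re(B^{-1})=B^{-1}(\Re B)(B^{-1})^*>0 .
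\end{equation}
The second is Glaeser's inequality. If $E\ge0$ is smooth near $0\in\R^n$ and
$E(0)=0$, then
\begin{equation}\label{glaeser}
|\nabla E|^2\lesssim E .
\end{equation}
Indeed, if $L$ bounds the Hessian of $E$, then
$0\le E(s-\nabla E(s)/L)\le E(s)-|\nabla E(s)|^2/(2L)$ for small $s$.

\simplethm*

\begin{proof}
Call $(\phi,\Lambda)$ a \emph{pair} if both germs vanish to second order,
$\gamma_\Lambda$ parametrizes the graph $w=\phi(z)$, and the matrix
$(\partial z/\partial s)(0)=I+\Lambda''(0)$ has positive definite real part.
The formula for $w$ in \eqref{gamma}, viewed as a function of independent
variables $s$ and $z$, is stationary in $s$ when $z=s+\nabla\Lambda(s)$.
Differentiating it therefore gives, for any pair,
\begin{equation}\label{sofz}
4s=2z-i\nabla\phi(z).
\end{equation}

\emph{Step 1: producing pairs.}
If $\lambda\ge0$, then $\Re\Lambda''(0)\ge0$. So $z$ is a local coordinate,
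and $\Lambda$ belongs to a pair.

Suppose instead that $p$ is locally stable. Then $\rho|_{Z_p}$ has a minimum
at $0$, so the tangent space of $Z_p$ is $\{w=0\}$. Thus $Z_p$ is the graph of
a function $\phi(z)=i\,z\cdot Az+O(|z|^3)$ with $A$ symmetric. By the Takagi
factorization, a unitary change of $z$ makes $A$ diagonal with nonnegative
entries. Define $s$ by \eqref{sofz}. Then $s=\frac12(I+A)z+O(|z|^2)$ is a
local coordinate, and we may define $\Lambda$ by
\[
4\Lambda(s)=i\phi(z)+4s\cdot z-z\cdot z-2s\cdot s .
\]
The right side is stationary in $z$ by \eqref{sofz}, so $\nabla\Lambda=z-s$.
Hence $(\phi,\Lambda)$ is a pair, with
\begin{equation}\label{hessian}
I+\Lambda''(0)=2(I+A)^{-1}.
\end{equation}

\emph{Step 2: positivity.}
Take any pair, write $z=x+iy$, and put $G(z)=|z|^2-\Im\phi(z)$. The graph
avoids $U_d$ exactly when $G\ge0$. By \eqref{sofz},
\[
\nabla_yG=2y-\Re\nabla\phi=4\Im s .
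\]
So the Hessian of $G$ in $y$ at $0$ is $4\Re(\partial s/\partial z)(0)$, which
is positive definite by \eqref{inverse}. By the implicit function theorem
there is an analytic $\eta$ with $\eta(0)=0$ such that $s$ is real exactly
when $y=\eta(x)$. With $g(x)=G(x+i\eta(x))$ we have
\[
G(x+iy)-g(x)\asymp|y-\eta(x)|^2 .
\]
Let $s_x\in\R^n$ be the parameter of the point $x+i\eta(x)$. Then
$x=s_x+\nabla\lambda(s_x)$, and \eqref{gamma} gives
\begin{equation}\label{envelope}
g(x)=2|x-s_x|^2+4\lambda(s_x)=2|\nabla\lambda(s_x)|^2+4\lambda(s_x).
\end{equation}
Thus $\lambda\ge0$ implies $G\ge0$. For the converse, consider the function
$t\mapsto2|x-t|^2+4\lambda(t)$. It is convex on a fixed ball about $0\in\R^n$,
because $I+\lambda''(0)>0$, and $t=s_x$ is a critical point. Comparing with
$t=x$ gives $g(x)\le4\lambda(x)$. So $G\ge0$ implies $\lambda\ge0$. With
Step~1, this proves the characterization.

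Assume now that $\lambda\ge0$. From \eqref{glaeser} and \eqref{envelope} we
get
\begin{equation}\label{Gest}
G(x+iy)\asymp\lambda(s_x)+|y-\eta(x)|^2,
\end{equation}
and (1) follows.

\emph{Step 3: numerators.}
Put $r=q\circ\gamma_\Lambda$. Theorem~\ref{thm:criterion} with $m=1$ says that
$q\in\I_p$ if and only if $|r(s)|\lesssim G(z)$ for all small complex $s$. By
\eqref{Gest} this implies $|r|\lesssim\lambda$ on $\R^n$.

Conversely, suppose that $|r|\le C\lambda$ on $\R^n$. Apply \eqref{glaeser} to
$\lambda$, $C\lambda+\Re r$, and $C\lambda+\Im r$. This gives
$|\nabla r|\lesssim\lambda^{1/2}$ on $\R^n$. If $s$ is the parameter of
$z=x+iy$, then $|s-s_x|\lesssim|y-\eta(x)|$. Taylor's formula at $s_x$ and
\eqref{Gest} now give
\[
|r(s)|\lesssim\lambda(s_x)+\lambda(s_x)^{1/2}|y-\eta(x)|+|y-\eta(x)|^2
\lesssim G(z).\qedhere
\]
\end{proof}

\begin{example}
Take $\Lambda=s_1^{2K_1}+\dots+s_n^{2K_n}$ with $K_j\ge1$. Weighted scaling
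shows that $q\in\I_p$ exactly when every monomial $s^\alpha$ occurring in
$q\circ\gamma_\Lambda$ satisfies $\sum\alpha_j/(2K_j)\ge1$.

Next take $\Lambda=h_1^2+\dots+h_l^2$, where the $h_j$ have real coefficients
and vanish at $0$. The boundary zero set is then a copy of
$\{h_1=\dots=h_l=0\}$. So every real analytic germ in $\R^{d-1}$ is the
boundary zero set of a smooth locally stable hypersurface. $\diamondsuit$
\end{example}

\section{Several branches in two variables}

\subsection{One branch}
The following lemma is contained in \cite[Section 3]{KPS}. We deduce it from
Theorem~\ref{thm:simple} by averaging the roots, a device we take from
\cite{V}.

\begin{lemma}\label{lem:branch}
Let $d=2$ and let $f$ be irreducible and locally stable, with Puiseux roots
$w=\phi_1(z),\dots,\phi_M(z)$. Either $f$ is of curve type, or there are an
even integer $N\ge2$ and a polynomial $a$ with $a(0)=0$ such that
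\begin{enumerate}
\item $\phi_j(z)=a(z)+O(|z|^N)$ and $|z|^2-\Im\phi_j(z)\gtrsim|z|^N$ for all $j$;
\item $|z|^2-\Im a(z)\lesssim|z|^N$ on a smooth real curve $\Sigma$ through $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be the mean of the roots. It is holomorphic, and $G=|z|^2-\Im a\ge0$.
Apply Theorem~\ref{thm:simple} to $w-a(z)$ and put $\Sigma=\{y=\eta(x)\}$.
Either $\lambda\asymp s^N$ for an even $N\ge2$, or $\lambda\equiv0$, in which
case we put $N=\infty$ and $|z|^N=0$. By \eqref{Gest} we have
$G\gtrsim|z|^N$ everywhere and $G\lesssim|z|^N$ on $\Sigma$.

Suppose that $M>1$. Then $\phi_j-a=cz^\alpha+o(|z|^\alpha)$, where $c\ne0$,
the exponent $\alpha$ is rational but not an integer, and all determinations
of $z^\alpha$ occur. Stability gives $\Im(\phi_j-a)\le G$. Assume that
$\alpha<N$, and let $e^{i\beta}$ be tangent to $\Sigma$ at $0$. Letting
$z\to0$ along both halves of $\Sigma$, we obtain
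\[
\Im\bigl(ce^{i\alpha(\beta+\pi l)}\bigr)\le0\qquad(l\in\mathbb Z).
\]
These numbers sum to zero over a period, so they all vanish. This forces
$e^{i\pi\alpha}$ to be real, a contradiction. Hence $N<\alpha<\infty$.

So if $N=\infty$, then $M=1$ and $f$ is of curve type. Otherwise
$\phi_j=a+o(|z|^N)$, and (1) and (2) hold. They persist when $a$ is replaced
by its Taylor polynomial of degree less than $N$.
\end{proof}

In $U_2$ we have $|w-\phi_j|\ge|z|^2-\Im\phi_j\gtrsim|z|^N$. Together with (1)
this gives
\begin{equation}\label{rootest}
|w-\phi_j(z)|\asymp|w-a(z)|+|z|^N\quad\text{in } U_2 .
\end{equation}

\subsection{The product formula}
As in the bidisk \cite{Kollar,Knese}, the plan is to test $q$ on finitely many
curves. Lagrange interpolation then recovers $q$ from the results.
Algebraically this is an instance of Zariski's theorem that products of
complete ideals in two variables are complete, but the argument is direct.

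\productthm*

\begin{proof}
Let $f$ be a factor of curve type and let $q\in\I_p$. Then $q$ vanishes on the
arc $Z_f\cap\partial U_2$, hence on $Z_f$. So $f$ divides $q$, and
$q/f\in\I_{p/f}$. Repeating this, we may assume that $p_c=1$ and $r\ge1$.

List the data again as $(a_j,N_j)$, $1\le j\le m$, with one entry for each
Puiseux root of $p$. Let $J=\prod_{j=1}^m(w-a_j,z^{N_j})$. By \eqref{rootest},
\begin{equation}\label{pest}
|p|\asymp\prod_{j=1}^m\bigl(|w-a_j(z)|+|z|^{N_j}\bigr)\quad\text{in }U_2,
\end{equation}
so $J\subset\I_p$.

For the reverse inclusion put
\[
O_{jk}=\min\{N_j,N_k,\ord(a_j-a_k)\},\qquad b_j=a_j+c_jz^{N_j}.
\]
By Lemma~\ref{lem:branch}(2) there is an open half-plane of constants $c_j$
for which $(z,b_j(z))\in U_2$ as $z\to0$ along an arc. Choose each $c_j$ in
its half-plane so that also $\ord(b_j-b_k)=O_{jk}$ whenever $j\ne k$. This
only requires $(c_1,\dots,c_m)$ to avoid finitely many affine hyperplanes.

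Let $q\in\I_p$. On the $j$th arc, \eqref{pest} gives
$|q(z,b_j(z))|\lesssim|z|^{e_j}$ with $e_j=N_j+\sum_{k\ne j}O_{jk}$. Since
$q(z,b_j(z))$ is holomorphic, it vanishes to order at least $e_j$. Therefore
\[
r_j(z)=\frac{q(z,b_j(z))}{\prod_{k\ne j}(b_j(z)-b_k(z))}
\]
is holomorphic and divisible by $z^{N_j}$. Divide $q$ by the Weierstrass
polynomial $\prod_k(w-b_k)$ and apply Lagrange's formula to the remainder:
\[
q=Q\prod_{k}(w-b_k)+\sum_{j}r_j(z)\prod_{k\ne j}(w-b_k).
\]
Since $(w-b_j,z^{N_j})=(w-a_j,z^{N_j})$, every term lies in $J$.
\end{proof}

\begin{example}\label{ex:fail}
Let $d=3$, $S=z_1^2+z_2^2$, and $p_\pm=w-\phi_\pm(z)$ with
$\phi_\pm=\pm iS-iS^2$. Put $G_\pm=|z|^2-\Im\phi_\pm$. For $|z|\le1/2$,
\[
G_+=2|y|^2+\Re S^2\ge2|y|^2+|z|^4-8|x|^2|y|^2\ge|z|^4 .
\]
Also $G_-(z)=G_+(iz)\ge|z|^4$ and $G_++G_-\ge|z|^2$. Since $|p_\pm|\ge G_\pm$
in $U_3$, we get $|p_+p_-|\ge|z|^6/2$. Thus $z_1^6\in\I_{p_+p_-}$.

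On the other hand, $G_+=|z|^4$ on $\R^2$ and $G_-=|z|^4$ on $i\R^2$. If
$q\in\I_{p_\pm}$, Theorem~\ref{thm:criterion} shows that the power series
$q(z,\phi_\pm(z))$ vanishes to order four. The line $t\mapsto(t,it,0)$ lies in
both graphs. So every element of $\I_{p_+}\I_{p_-}$, and of its integral
closure, vanishes to order eight on this line. The function $z_1^6$ does not.
$\diamondsuit$
\end{example}

\section{Curves of boundary zeros}\label{sec:curves}

\subsection{Self-polarity}
A line misses $\overline{\B_2}$ exactly when its pole lies in $\B_2$. The pole
of the complex tangent line at a point of the sphere is that point itself.

\begin{lemma}\label{lem:tangent}
Suppose that a locally stable branch has an isolated boundary zero at $0$, and
that all its tangent lines meet the closed ball. Then the branch is a line.
\end{lemma}

\begin{proof}
Work in $U_2$ and parametrize the branch by $z=t^M$, $w=\phi(t)$. Put
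$G=|z|^2-\Im\phi$, which is positive for small $t\ne0$. At such a point $z$ is
a local coordinate, and the minimum of $\rho$ on the tangent line is
$G-|\partial_zG|^2$. This is at most $0$ by hypothesis. So
$|\nabla\sqrt G|\ge1$ for $t\ne0$, the gradient being taken in $z$.

Fix a small closed disc about $t=0$, a number $0<\theta<1$, and a point $t_0$
so close to $0$ that $G(t_0)$ is less than the minimum of $G$ on the boundary
circle. The function $\sqrt{G(t)}+\theta|t^M-t_0^M|$ then attains its minimum
in the interior of the disc. The gradient bound excludes every point except
$t=0$. Comparing the values at $0$ and $t_0$ gives
$\theta|t_0|^M\le\sqrt{G(t_0)}$. Letting $\theta\to1$ shows that
$\Im\phi\le0$ near $0$. Since $\phi(0)=0$, we conclude that $\phi\equiv0$.
\end{proof}

\polarthm*

\begin{proof}
At a smooth point of $C$ on the sphere, the distance to the origin has a
minimum on $C$. So the tangent line of $C$ is the complex tangent line of the
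sphere, and the point lies on $C^\#$. Thus (a) makes $C\cap C^\#$ infinite,
and (b) follows from irreducibility. If (b) holds, no tangent line has its
pole in $\B_2$, which is (c).

Assume (c). Let $\zeta$ be a point of the affine curve nearest to the origin.
The tangent line to any branch at $\zeta$ is orthogonal to $\zeta$, so (c)
gives $|\zeta|=1$. By Lemmas~\ref{lem:branch} and~\ref{lem:tangent}, every
branch at a point of the sphere is of curve type. This proves (a) and the last
assertion.
\end{proof}

\subsection{Tangential maps and uniqueness}
Let $C$ satisfy these conditions and let $\nu\colon X\to C$ be its
normalization. The map sending $x\in X$ to the pole of the tangent line at $x$
is antiholomorphic with values in $C$. So it equals $\nu\circ\sigma$ for an
antiholomorphic map $\sigma\colon X\to X$. By Theorem~\ref{thm:polar}, every
point of $\nu^{-1}(\partial\B_2)$ lies on an arc of such points, and $\nu$ is
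an immersion there. On these arcs $\nu\circ\sigma=\nu$, so $\sigma$ fixes
them, since $\nu$ is injective off a finite set. Hence $\sigma^2$ is the
identity. If $\sigma x=x$, then $\nu(x)$ is orthogonal to itself and so lies
on the sphere. Thus $\nu$ is tangential.

Conversely, the image of a tangential map is an irreducible curve that avoids
$\B_2$ and has infinitely many points on the sphere. In particular it is not a
line. This proves the first sentence of Theorem~\ref{thm:heins}.

Let $\nu$ be any tangential map. In a local coordinate $t$, choose a
nonvanishing holomorphic lift $F$ with values in $\C^3$, and put
$h=\langle F,F\rangle$. Here $\partial$ and $\bar\partial$ will mean
$\partial/\partial t$ and $\partial/\partial\bar t$. Since $h\ge0$ vanishes on
$X_\R$, we have $\langle F,F\rangle=\langle F',F\rangle=0$ there. Let $F_1$ be
a lift near the reflected point, and put
\[
F^\#=J\,\overline{F_1\circ\sigma},\qquad J=\operatorname{diag}(-1,1,1),\qquad
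h^\#=\langle F^\#,F^\#\rangle .
\]
Analytic continuation from $X_\R$ gives $F\cdot F^\#=F'\cdot F^\#=0$
everywhere. Hence
\begin{equation}\label{kappa}
F\times F'=\kappa F^\#,
\end{equation}
where $\kappa$ is holomorphic and its zero divisor is the ramification divisor
$D$. Lagrange's identity now reads
\begin{equation}\label{lagrange}
|\partial h|^2-h\,\ddb h=\langle F\times F',F\times F'\rangle=|\kappa|^2h^\# .
\end{equation}
So $\omega=-\ddb\log h=|\kappa|^2h^\#/h^2$ is the density of a conformal
metric on $X\setminus X_\R$, vanishing only on $D$. It does not depend on the
lift. Taking logarithms gives the Toda equation
\begin{equation}\label{toda}
\ddb\log\omega=2\omega-\sigma^*\omega\quad\text{off } D\cup X_\R .
\end{equation}
Near $X_\R$ choose $t$ with $\sigma t=\bar t$. Then $h=(\Im t)^2K$ with $K$
real analytic. On $X_\R$ we have $K=2\langle F',F'\rangle$, and this is
positive because $F'$ is orthogonal to the null vector $F$ and not
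proportional to it. Hence
\begin{equation}\label{asymp}
\omega=\tfrac12(\Im t)^{-2}+O(1).
\end{equation}

\begin{lemma}\label{lem:max}
Let $v\colon X\to\R$ be continuous, zero on $X_\R$, and smooth elsewhere.
Suppose that $\ddb v$ has the same sign as $2v-v\circ\sigma$ at all but
finitely many points of $X\setminus X_\R$. Then $v\equiv0$.
\end{lemma}

\begin{proof}
If $\max v>0$, then $2v-v\circ\sigma>0$ near a point where the maximum is
attained. There $v$ is subharmonic and not harmonic, contrary to the strong
maximum principle. So $v\le0$, and the same argument applies to $-v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heins}(1)]
Let $\omega$ and $\tilde\omega$ come from the two maps. They have the same
zeros, so $\ell=\log(\omega/\tilde\omega)$ is smooth off $X_\R$. By
\eqref{asymp} it extends continuously by zero to $X_\R$. Put
$v=2\ell+\ell\circ\sigma$. Then $2v-v\circ\sigma=3\ell$, and \eqref{toda}
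gives
\[
\ddb v=3(\omega-\tilde\omega)=3\tilde\omega(e^{\ell}-1).
\]
By Lemma~\ref{lem:max}, $\omega=\tilde\omega$. So $\log(h/\tilde h)$ is
harmonic on a small disc, and after rescaling one lift we have $h=\tilde h$
there. Polarizing,
$\langle F(t),F(t')\rangle=\langle\tilde F(t),\tilde F(t')\rangle$ for all
$t,t'$ in the disc. The values of each lift span $\C^3$, so $\tilde F=gF$ for
a constant $g\in U(2,1)$.
\end{proof}

\subsection{Rational curves}
Let $X=\PP^1$ and $\sigma t=1/\bar t$, and let $\mathcal P_k$ denote the
polynomials of degree at most $k$. For $F\in\mathcal P_k^3$ take
\[
F^\#(t)=t^kJ\,\overline{F(1/\bar t)},\qquad h(t,t')=\langle F(t),F(t')\rangle .
\]
We view $h$ as a polynomial in $t$ and $\bar t'$, and write $h(t)=h(t,t)$. The
conditions $\langle F,F\rangle=\langle F',F\rangle=0$ on $\T$ say that
\[
h(t,t')=(1-t\bar t')^2K(t,t')
\]
for a polynomial $K$. Then $h^\#=(1-|t|^2)^2K^\#$, where
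$K^\#(t)=|t|^{2k-4}K(1/\bar t)$.

Let $\mathcal S_k$ be the set of such $F$ for which $K$ and $K^\#$ are
positive on $\overline\D$. Such an $F$ has exact degree $k$. It has no zeros,
because $F(t_0)=0$ would force $K(t_0,\cdot)\equiv0$. On $\T$ we have
$\langle F',F'\rangle=2K$. It follows that $\mathcal S_k$ consists exactly of
the polynomial lifts, without common zeros, of the tangential maps of degree
$k$.

For $F\in\mathcal S_k$ the factor $\kappa$ in \eqref{kappa} lies in
$\mathcal P_{k-2}$, since $F\times F'$ has degree at most $2k-2$. Counting
zeros at infinity, its divisor is $D$ and has degree $k-2$. Equation
\eqref{lagrange} becomes
\begin{equation}\label{Keq}
2-(1-|t|^2)^2\,\ddb\log K=|\kappa|^2K^\#/K^2 .
\end{equation}
In particular $2K=|\kappa|^2$ on $\T$. So $\kappa$ belongs to the open set
\[
\mathcal A_k=\{\kappa\in\mathcal P_{k-2}:\kappa\text{ has no zeros on }\T\}.
\]
We will show that the map $\mathcal S_k\to\mathcal A_k$ is onto.

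\begin{example}\label{ex:monomial}
For $1\le j\le k-1$ let $F=\bigl(t^j,\sqrt{j/k}\,t^k,\sqrt{1-j/k}\bigr)$. Then
\[
h=\tfrac jk|t|^{2k}+1-\tfrac jk-|t|^{2j}.
\]
As a function of $|t|^2\ge0$ this is positive except for a double zero at $1$.
So $F\in\mathcal S_k$, and $\kappa$ is a multiple of $t^{j-1}$. The image lies
in a level set of $z_1^jz_2^{k-j}$, and the boundary curves are those studied
in \cite{Kim}. The components of $\mathcal A_k$ are indexed by the number of
zeros in $\D$, so these examples meet every component. $\diamondsuit$
\end{example}

Let $\mathcal E=t\partial-k/2$, and consider the pair of functions on $\T$
\[
\Phi(F)=\bigl(\langle F,F\rangle,\ \Re\langle\mathcal EF,F\rangle\bigr).
\]
These are real trigonometric polynomials of degrees at most $k$ and $k-1$,
since the terms of frequency $\pm k$ cancel in the second. So $\Phi$ takes
values in a real vector space of dimension $4k$. The angular derivative of
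$\langle F,F\rangle$ is $-2\Im\langle tF',F\rangle$. Hence $\Phi(F)=0$ if and
only if $\langle F,F\rangle=\langle F',F\rangle=0$ on $\T$, and
$\mathcal S_k$ is open in $\Phi^{-1}(0)$.

\begin{lemma}\label{lem:open}
The set $\mathcal S_k$ is a manifold with tangent space $\ker d\Phi_F$ at $F$,
and $F\mapsto\kappa$ is a submersion.
\end{lemma}

\begin{proof}
Let $T=\ker d\Phi_F$, so that $\dim_\R T\ge6(k+1)-4k=2k+6$. Take
$\dot F\in T$, and let dots denote derivatives along $F+\epsilon\dot F$ for
real $\epsilon$. The relations $F\cdot F^\#=F'\cdot F^\#=0$ hold to first
order in $\epsilon$. Put
\[
Y=\dot F\times F'+F\times\dot F'-\kappa\dot F^\# .
\]
By \eqref{kappa},
\[
Y\cdot F=-\kappa(\dot F\cdot F^\#+F\cdot\dot F^\#)=0,\qquad
Y\cdot F'=-\kappa(\dot F'\cdot F^\#+F'\cdot\dot F^\#)=0 .
\]
As $Y$ has degree at most $2k-2$, we get $Y=\dot\kappa F^\#$ for a unique
$\dot\kappa\in\mathcal P_{k-2}$. So \eqref{kappa} holds to first order, and
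therefore so does \eqref{Keq}.

Suppose that $\dot\kappa=0$. The function $v=\dot K/K$ is smooth on $\PP^1$,
and differentiating \eqref{Keq} gives
\[
(1-|t|^2)^2\,\ddb v=\frac{|\kappa|^2K^\#}{K^2}\,(2v-v\circ\sigma).
\]
This forces $v=0$ on $\T$, and then $v\equiv0$ by Lemma~\ref{lem:max}.
Polarizing,
\[
\langle\dot F(t),F(t')\rangle+\langle F(t),\dot F(t')\rangle=0 .
\]
Since the values of $F$ span $\C^3$, this means that $\dot F=AF$ with
$A\in\mathfrak u(2,1)$. Replacing $F$ by $gF$ with $g\in U(2,1)$ multiplies
$\kappa$ by $\det g$. So $\dot\kappa=(\operatorname{tr}A)\kappa$, and
$A\in\mathfrak{su}(2,1)$.

Thus the real linear map $\dot F\mapsto\dot\kappa$ on $T$ has kernel of
dimension at most $8$, while its target has dimension $2k-2$. It follows that
$\dim T=2k+6$, and that both this map and $d\Phi_F$ are onto.
\end{proof}

\begin{lemma}\label{lem:closed}
The image of $\mathcal S_k$ is closed in $\mathcal A_k$.
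\end{lemma}

\begin{proof}
Let $F_j\in\mathcal S_k$ with $\kappa_j\to\kappa\in\mathcal A_k$. We claim
that the polynomials $h_j$ are bounded. Otherwise a subsequence of
$h_j/\|h_j\|$ tends to a nonzero polynomial $g$ divisible by $1-t\bar t'$. By
\eqref{lagrange}, $|\partial g|^2=g\,\ddb g$. After polarization this says
that $g$ is a polynomial in $t$ times a polynomial in $\bar t'$, which
contradicts the divisibility.

So we may assume that $h_j\to h=(1-t\bar t')^2K$. The limit satisfies
$|\partial h|^2-h\,\ddb h=|\kappa|^2h^\#$, and $2K=|\kappa|^2>0$ on $\T$.
Hence $K$ and $K^\#$ are positive on some annulus $r\le|t|\le1$. The functions
$\log h_j$ and $\log h_j^\#$ are superharmonic in $\D$, because $\omega\ge0$.
Their lower bounds on $|t|=r$ therefore hold inside that circle. So $K$ and
$K^\#$ are positive on $\overline\D$.

The coefficient matrix of each $h_j$ is Hermitian, with at most two positive
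eigenvalues and at most one negative eigenvalue. The same is true in the
limit. So $h=\langle F,F\rangle$ for some $F\in\mathcal P_k^3$, and
$F\in\mathcal S_k$. By \eqref{lagrange} the factor belonging to $F$ has the
same modulus as $\kappa$. Multiplying $F$ by a unimodular constant makes it
equal to $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heins}(2)]
By Lemmas~\ref{lem:open} and~\ref{lem:closed} and Example~\ref{ex:monomial},
the image of $\mathcal S_k$ is open, closed, and meets every component of
$\mathcal A_k$. So every divisor in the statement occurs.

If $\nu$ is not birational onto its image, it factors through a rational
function of degree at least two, by L\"uroth's theorem. The tangent line,
whose pole is $\nu\circ\sigma$, factors through the same function. At a
critical point of that function both $\nu$ and $\nu\circ\sigma$ are ramified.
This point lies in $D\cap\sigma(D)$.
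\end{proof}

\begin{remark}
A self-polar curve has class equal to its degree, so it is rational if the
degree is at most three. Up to automorphisms of the ball, the only irreducible
stable polynomials of degree two or three with infinitely many boundary zeros
are therefore
\[
1-2z_1z_2\qquad\text{and}\qquad 1-\tfrac{3\sqrt3}{2}z_1^2z_2 .
\]
In particular the polynomial $w+w^2-z^2$ of \cite{KPS} is equivalent to
$w-z^2$. Explicitly, use the automorphism $(z,w)\mapsto(z,w)/(1+w)$ of $U_2$.
In degree $k\ge4$ there are moduli. The divisor has $2k-4$ real parameters and
the M\"obius maps preserving $\T$ have three, so the rational examples form
families with $2k-7$ real parameters. $\spadesuit$
\end{remark}

\section{Constructing stable polynomials with given local behavior}

\realthm*

We pass freely between $\B_d$ and $U_d$. Under the projective map relating
them, polynomials correspond after multiplication by a power of a linear
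function that has no zeros on the closure.

\subsection{Isolated zeros}
The first step, extending a local divisor by zero, is a familiar one. Compare
the analytic curves tangent to the sphere in \cite[Section 5]{Rudolph}.

\begin{proof}[Proof of Theorem~\ref{thm:realize}(1)]
Work in the ball, with the zero at $\zeta\in\partial\B_d$. Choose $\epsilon>0$
so that $f$ is holomorphic near $\{|z-\zeta|\le\epsilon\}$ and $\zeta$ is its
only zero in the part of $\overline{\B_d}$ lying in that set. By compactness
there is $R>1$ such that $f$ has no zeros in $R\B_d$ with
$\epsilon/2\le|z-\zeta|\le\epsilon$.

The functions $f$ on $R\B_d\cap\{|z-\zeta|<\epsilon\}$ and $1$ on
$R\B_d\cap\{|z-\zeta|>\epsilon/2\}$ are data for the second Cousin problem,
which is always solvable on a ball \cite{Hor}. We obtain $H$ holomorphic on
$R\B_d$, equal to a unit times $f$ near $\zeta$, with no other zeros in
$\overline{\B_d}$. By the {\L}ojasiewicz inequality \cite{BM} there are $c>0$
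and an integer $L\ge N$ such that
\[
|H(z)|\ge c|z-\zeta|^L\quad\text{on }\overline{\B_d}.
\]
Let $H_j$ be the Taylor polynomials of $H$ at the origin. Let $P_j$ be the sum
of $H_j$ and the Taylor polynomial of $H-H_j$ at $\zeta$ of degree $L-1$. Then
$P_j-H$ vanishes to order $L$ at $\zeta$ and tends to zero uniformly on a
neighborhood of $\overline{\B_d}$. By Cauchy's estimates,
\[
|P_j-H|\le\tfrac c2|z-\zeta|^L\le\tfrac12|H|\quad\text{on }\overline{\B_d}
\]
for large $j$. So $\frac12|H|\le|P_j|\le\frac32|H|$ on the closed ball, and
$P=P_j$ has all the required properties.
\end{proof}

\subsection{Curve type}
Approximation as above need not preserve a curve of boundary zeros. Instead we
deform a multiple cover of a conic inside the manifold $\mathcal S_k$.

\begin{proof}[Proof of Theorem~\ref{thm:realize}(2)]
On $\partial U_2$ use the real coordinates $x=\Re z$, $y=\Im z$, and
$\tau=(\Re w+2xy)/4$. The complex tangent planes form the kernel of
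$d\tau-y\,dx$. So a complex tangential analytic arc that is a graph over $x$
has the form
\[
y=\psi'(x),\qquad\tau=\psi(x),
\]
with $\psi$ real analytic. If $\psi=O(x^2)$, then by \eqref{gamma} this arc is
$\gamma_{i\psi}(\R)$, and $\gamma_{i\psi}$ parametrizes its complexification.

By Theorem~\ref{thm:simple}, after a rotation $Z_f$ is parametrized by such a
$\gamma_{i\psi}$. By \eqref{hessian} the number $i\psi''(0)$ is real, so
$\psi=O(x^3)$. It suffices to find a tangential map that passes through $0$
exactly once, and whose boundary arc there is given by a function equal to
$\psi+O(x^{N+1})$. The irreducible polynomial $P$ defining its image then has
the required properties.

Start with $F_0=(t^N,t^{2N}/\sqrt2,1/\sqrt2)\in\mathcal S_{2N}$, an $N$-fold
cover of the conic $2z_1z_2=1$. Identify $\B_2$ with $U_2$ so that this conic
becomes $w=iz^2$ and $F_0(1)$ becomes the origin. Let $t_0=1,t_1,\dots,t_{N-1}$
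be the $N$th roots of unity. For $F\in\mathcal S_{2N}$ near $F_0$, the
boundary arc near $t_l$ is given by a function $\psi_l$. It depends smoothly
on $F$ and is zero when $F=F_0$. We claim that
\[
\Psi(F)=\bigl(\psi_0(0),\psi_0'(0),\dots,\psi_0^{(N)}(0),\
\psi_1(0),\dots,\psi_{N-1}(0)\bigr)\in\R^{2N}
\]
is a submersion at $F_0$.

The variation of $\psi_l$ in a direction $\dot F$ is the value of
$d\tau-y\,dx$ on the variation of the arc. The form $\Im\langle dZ,Z\rangle$
defines the same planes. So this variation equals $\Im\langle\dot F,F_0\rangle$
times a smooth nonvanishing function that does not depend on $\dot F$.

Let $\chi$ be any real trigonometric polynomial of degree at most $N$ in
$t=e^{i\theta}$. Choose $B\in\mathcal P_N$ with $N\Re B=\chi_\theta$ on $\T$,
and put
\[
\dot F=\bigl(t^N(B/2-i\chi),\ 0,\ B/\sqrt2\bigr)\in\mathcal P_{2N}^3 .
\]
On $\T$ we have $\langle\dot F,F_0\rangle=i\chi$ and
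$\langle\dot F,\mathcal EF_0\rangle=-NB/2$. We also have
\[
\langle\mathcal E\dot F,F_0\rangle-\langle\dot F,\mathcal EF_0\rangle
=-i\partial_\theta\langle\dot F,F_0\rangle=\chi_\theta .
\]
Therefore $d\Phi_{F_0}(\dot F)=(0,\chi_\theta-N\Re B)=0$, and $\dot F$ is
tangent to $\mathcal S_{2N}$ by Lemma~\ref{lem:open}. Trigonometric
polynomials of degree at most $N$ solve any Hermite interpolation problem with
at most $2N+1$ conditions. This proves the claim.

The automorphism $(z,w)\mapsto(rz,r^2w)$ of $U_2$ replaces $\psi$ by
$r^2\psi(x/r)$. Since $\psi=O(x^3)$, the $N$-jet of this function tends to
zero as $r\to\infty$. By the claim, for large $r$ there is an $F$ near $F_0$
for which $\psi_0$ has this jet and $\psi_l(0)\ne0$ for all $l\ge1$.

This $F$ passes through the origin exactly once. Indeed, points off $\T$ are
not mapped to the boundary, points of $\T$ away from the $t_l$ are mapped away
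from the origin by continuity, and the arcs with $l\ge1$ miss the origin.
Undoing the dilation gives the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}(3)]
If $d=2$, then by Lemma~\ref{lem:branch} each irreducible factor of $f$ falls
under (1) or (2), and we multiply the resulting polynomials.

If $\nabla f(0)\ne0$, parametrize $Z_f$ by $\gamma_\Lambda$ and replace
$\Lambda$ by $\Lambda+(s\cdot s)^{N+1}$. This changes the graph by $O(|z|^N)$.
By Theorem~\ref{thm:simple} the new graph is locally stable with an isolated
boundary zero, so (1) applies.
\end{proof}

\end{document}
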